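\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caS}{{\mathcal S}}

\begin{document}

\title[Ground state order in short-range quantum spin glasses]{Spin-glass order in the ground state of 2D short-range quantum Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{82B10; 82B20; 82B44; 82D30}

\begin{abstract}
We prove that Ising spin glasses in a weak transverse field have Edwards--Anderson long-range order in their ground state, in dimension two and in every other dimension $d$. The couplings are independent and continuously distributed. They may decay as any power of the distance $r$, or as $\exp(-r^\gamma)$ with $\gamma<d/2$. Couplings beyond nearest neighbours must be present, but they can be smaller than every power of the field. We also show that the spins remain frozen for stretched-exponential times, and that the spin-flip symmetry is broken in infinite volume.
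\end{abstract}

\maketitle

\section{Introduction}

Edwards and Anderson proposed in 1975 that magnets with random couplings of both signs can order, the spins freezing in a pattern that depends on the sample \cite{EA}. The simplest quantum version of their model has Ising spins in a transverse field $\Gamma$. In two dimensions no order is expected at positive temperature, but the ground state is believed to be a spin glass when $\Gamma$ is small. The evidence includes the simulations of Rieger and Young \cite{RY}, the droplet theory of Thill and Huse \cite{TH}, and the large-scale study of Bernaschi, Gonz\'alez-Adalid Pemart\'in, Mart\'in-Mayor, and Parisi \cite{BGMP}.

Rigorous results on the ordered phase concern other situations. The nearest-neighbour chain is not frustrated and can be solved with fermions \cite{Pfe}. For the mean-field model, Leschke, Manai, Ruder, and Warzel \cite{LMRW} proved that spin-glass order survives a weak field; see \cite{MW} for strong fields. Quantum Pirogov--Sinai theory \cite{BKU,DFF} needs a Peierls condition. So does the recent work of Yin and Lucas \cite{YL}, which covers gapless random ferromagnets. No such condition is expected in a spin glass, where large droplets can be flipped at very low cost. Itoi, Horie, Shimajiri, and Sakamoto \cite{IHSS} developed an expansion for the quantum Edwards--Anderson model, and they note that it gives no conclusion in infinite volume. We are not aware of a published proof of a spin-glass phase for a frustrated short-range model in a transverse field.

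Our purpose is to give such a proof, with the two-dimensional case in mind. A typical example has independent centred Gaussian couplings $J_{xy}$ on $\bbZ^2$, with standard deviation $\exp(-|x-y|^\gamma)$ for some $0<\gamma<1$. We show that the Edwards--Anderson parameter tends to 1 as $\Gamma\to0$, uniformly in large volumes. The same holds for the nearest-neighbour model once we add random couplings whose total strength per site is of order $\exp(-\Gamma^{-c})$. We cannot remove these small couplings. The strictly nearest-neighbour model is therefore not covered, and neither are exponential decay in $d=2$ nor discrete distributions.

The proof does not expand around the classical ground state, and it makes no attempt to identify the frozen pattern. It has two ingredients. The first is an analogue of Wegner's estimate \cite{Weg}: with high probability, $\sigma_x\sigma_y$ has almost the same expectation in all states of very low energy. This follows from concavity in the disorder, a property that is also central in \cite{AW,AGL}. The second is a tunnelling bound, obtained from the IMS localisation formula \cite{Sim} and an iteration in the spirit of Agmon \cite{Agm}. The first ingredient aligns clusters of spins that flip slowly, and the second shows that their union flips much more slowly. We iterate over length scales, as in the multiscale analysis of Fr\"ohlich and Spencer \cite{FS}, although our events depend on all the couplings and different boxes are not independent.

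Section \ref{sec model} contains the main theorem and its consequences for the order parameters. The theorem is proved in Section \ref{sec proof}. In Section \ref{sec infinite} we deduce that the infinite system breaks the spin-flip symmetry.

\section{The quantum Ising spin glass}
\label{sec model}

\subsection{Long-range order}

Let $\Lambda=\{1,\dots,L\}^d$, with the $\ell^1$ distance $|x-y|$, and let $\Omega=\{-1,+1\}^\Lambda$. The Hilbert space is $\ell^2(\Omega)$. Functions on $\Omega$ act as multiplication operators, so that $\sigma_x$ is the third Pauli matrix at the site $x$. The hamiltonian is
\begin{equation}
H=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\,\sigma_x\sigma_y+V.
\end{equation}
The main example of a quantum term is the transverse field,
\begin{equation}
\label{transverse}
(V\varphi)(\sigma)=-\Gamma\sum_{x\in\Lambda}\varphi(\sigma^x),
\end{equation}
where $\sigma^x$ is obtained from $\sigma$ by flipping the spin at $x$.

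We fix $m\in\bbN$, $K\geq1$, and $0<\gamma<d/2$, and we set
\begin{equation}
c=\frac{d-2\gamma}{128\,d}.
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item[(A)] $V$ is a nonrandom hermitian matrix. We have $V(\sigma,\sigma')=0$ if $\sigma$ and $\sigma'$ differ at more than $m$ sites, and
\[
\sum_{\sigma':\,\sigma'_x\neq\sigma_x}|V(\sigma,\sigma')|\leq\Gamma\qquad\text{for all }x\in\Lambda,\ \sigma\in\Omega.
\]
\item[(B)] The couplings $J_{xy}$ are independent, and they have densities $\rho_{xy}$ such that
\[
\|\rho_{xy}\|_\infty\leq\begin{cases}K&\text{if }|x-y|=1,\\ K\exp\bigl(\Gamma^{-c}|x-y|^\gamma\bigr)&\text{if }|x-y|>1.\end{cases}
\]
\end{itemize}
The transverse field satisfies (A) with $m=1$. Weak exchange terms of either sign in the other two spin directions are allowed with $m=2$.

For small $\Gamma$, Assumption (B) holds for Gaussian couplings with standard deviation $|x-y|^{-\alpha}$ or $\exp(-\alpha|x-y|^\gamma)$, for any fixed $\alpha>0$. It also holds if the nearest-neighbour couplings are standard Gaussians and the others are Gaussians with standard deviation $\exp(-\Gamma^{-c}|x-y|^\gamma)$. There is no condition on the means.

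We write $\bbP$ and $\bbE$ for the law of the couplings and its expectation. Let $E_0$ be the lowest eigenvalue of $H$. For a vector $\varphi$, a function $u$ on $\Omega$, and a set $U\subset\Omega$, we define
\begin{equation}
\caE(\varphi)=\langle\varphi,(H-E_0)\varphi\rangle,\qquad
\langle u\rangle_\varphi=\sum_\sigma u(\sigma)|\varphi(\sigma)|^2,\qquad
P_\varphi(U)=\langle 1_U\rangle_\varphi.
\end{equation}
We use this notation also when $\varphi$ is not normalised. The main theorem states that most spins follow a single collective variable $f$, up to fixed signs, and that this variable is almost conserved.

\begin{theorem}
\label{thm main}
There exists $\Gamma_0=\Gamma_0(d,m,K,\gamma)>0$ with the following property. Let $0<\Gamma<\Gamma_0$ and $L\geq1/\Gamma$, and assume {\rm(A)} and {\rm(B)}. Then there is a random set $A\subset\Lambda$ with
\[
\bbE|A|\geq(1-\Gamma^c)\,|\Lambda|,
\]
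and for each realisation of the couplings there are signs $(s_x)_{x\in A}$ and a function $f:\Omega\to[-1,1]$ with $f(-\sigma)=-f(\sigma)$, such that:
\begin{itemize}
\item[(a)] For every unit vector $\varphi$ with $\caE(\varphi)\leq\exp(-L^{d/2})$ and all $x,y\in A$,
\[
P_\varphi(s_x\sigma_x\neq f)\leq\Gamma^c,\qquad\text{and hence}\qquad s_xs_y\langle\sigma_x\sigma_y\rangle_\varphi\geq1-4\Gamma^c.
\]
\item[(b)] For every normalised ground state $\psi$, we have $\caE(f\psi)\leq\exp(-L^\gamma)$.
\end{itemize}
\end{theorem}

The proof is completed at the end of Section \ref{sec proof}. We take $\Gamma_0$ small enough that $\Gamma_0^c\leq\frac1{40}$.

\subsection{Case of the transverse field}

Let $V$ be given by \eqref{transverse}. The off-diagonal elements of $H$ are nonpositive and $H$ is irreducible, whatever the signs of the couplings. By the Perron--Frobenius theorem the ground state is unique, and it is given by a positive unit vector $\psi$. It follows that $\psi(-\sigma)=\psi(\sigma)$.

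Spin-glass order is usually measured either in space or in time. We obtain both forms, with the notation $\sigma_x(t)=\e{\ii tH}\sigma_x\e{-\ii tH}$.

\begin{corollary}
\label{cor order}
Under the assumptions of Theorem \ref{thm main}, with $V$ as in \eqref{transverse}:
\begin{itemize}
\item[(a)] The Edwards--Anderson parameter satisfies
\[
\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\bbE\,\langle\sigma_x\sigma_y\rangle_\psi^2\geq1-10\,\Gamma^c.
\]
\item[(b)] For all $t\in\bbR$,
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}\bbE\,{\rm Re}\,\langle\psi,\sigma_x(t)\sigma_x\psi\rangle\geq1-18\,\Gamma^c-2|t|\,\e{-L^\gamma}.
\]
\item[(c)] With probability at least $1-\Gamma^c$, the spectral gap of $H$ is at most $2\e{-L^\gamma}$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The terms with $x,y\in A$ are at least $1-8\Gamma^c$, and $\bbE|A|^2\geq(1-2\Gamma^c)|\Lambda|^2$.

(b) Let $x\in A$, $v=\sigma_x\psi$, $w=s_xf\psi$, and $T=\e{-\ii t(H-E_0)}$. We have $\|v-w\|^2\leq4\Gamma^c$. Using $|1-\e{\ii a}|^2\leq2|a|$ we get
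\begin{equation}
\begin{split}
1-{\rm Re}\,\langle v,Tv\rangle=\tfrac12\|(1-T)v\|^2&\leq4\|v-w\|^2+\|(1-T)w\|^2\\
&\leq16\,\Gamma^c+2|t|\,\caE(w).
\end{split}
\end{equation}
For $x\notin A$ the left side is at most 2. We then average over $x$ and over the couplings.

(c) The set $A$ is empty with probability at most $\Gamma^c$. If it is not empty, then $\|f\psi\|^2\geq\frac12$. Further, $f\psi$ is orthogonal to $\psi$ since $f$ is odd. The claim follows from the variational principle.
\end{proof}

Periodic boundary conditions are included, because (B) for the distance on the torus implies (B) for the distance in the box. If the law of the couplings is invariant under translations of the torus, we can apply the theorem with a uniformly chosen origin. Then $\bbP(x\notin A)\leq\Gamma^c$ for each $x$, and we obtain $\bbE\langle\sigma_x\sigma_y\rangle_\psi^2\geq1-10\,\Gamma^c$ for every pair of sites.

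\section{The collective variable}
\label{sec proof}

We denote by $\caS(\eta)$ the set of unit vectors $\varphi$ with $\caE(\varphi)\leq\eta$. A pair $\{x,y\}$ is called \emph{$\eta$-rigid} if
\begin{equation}
\bigl|\langle\sigma_x\sigma_y\rangle_\varphi-\langle\sigma_x\sigma_y\rangle_{\varphi'}\bigr|\leq\tfrac14\qquad\text{for all }\varphi,\varphi'\in\caS(\eta).
\end{equation}
The disorder enters only through the next lemma, whose bound does not depend on the volume.

\begin{lemma}
\label{lem Wegner}
For all $\eta>0$, the probability that $\{x,y\}$ is not $\eta$-rigid is at most $256\,\|\rho_{xy}\|_\infty\,\eta$.
\end{lemma}

\begin{proof}
We fix the other couplings and let $g(j)$ be the value of $-E_0$ when $J_{xy}=j$. The function $g$ is convex and 1-Lipschitz, so $g''$ is a positive measure of mass at most 2. Let $t=16\eta$ and
\begin{equation}
\Delta(j)=g(j+t)+g(j-t)-2g(j).
\end{equation}
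This is the convolution of $g''$ with $(t-|\cdot|)_+$. Thus $\Delta\geq0$ and $\int\Delta(j)\,{\rm d}j\leq2t^2$.

Suppose that the pair is not $\eta$-rigid when $J_{xy}=j$. There are then $\varphi,\varphi'\in\caS(\eta)$ with $\langle\sigma_x\sigma_y\rangle_\varphi-\langle\sigma_x\sigma_y\rangle_{\varphi'}>\frac14$. The variational principle gives
\begin{equation}
\begin{split}
g(j+t)&\geq g(j)-\eta+t\langle\sigma_x\sigma_y\rangle_\varphi,\\
g(j-t)&\geq g(j)-\eta-t\langle\sigma_x\sigma_y\rangle_{\varphi'}.
\end{split}
\end{equation}
Hence $\Delta(j)>t/4-2\eta=2\eta$. The set of such $j$ has Lebesgue measure at most $t^2/\eta=256\eta$.
\end{proof}

The next three lemmas are deterministic. For $u:\Omega\to\bbR$ we introduce
\begin{equation}
\caD u(\sigma)=\sum_{\sigma'}|V(\sigma,\sigma')|\,\bigl(u(\sigma')-u(\sigma)\bigr)^2.
\end{equation}
By (A) we have $\caD\sigma_x\leq4\Gamma$. We also have
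\begin{equation}
\label{rules}
\begin{aligned}
\caD(g\circ u)&\leq\lambda^2\,\caD u&&\text{if $g$ is $\lambda$-Lipschitz},\\
\caD(uv)&\leq2\,\caD u+2\,\caD v&&\text{if $|u|,|v|\leq1$},\\
\caD\bigl(\textstyle\sum_iu_i\bigr)&\leq m\textstyle\sum_i\caD u_i&&\text{if the $u_i$ depend on disjoint sets of spins}.
\end{aligned}
\end{equation}
The last inequality holds because at most $m$ of the functions $u_i$ differ at $\sigma$ and $\sigma'$ when $V(\sigma,\sigma')\neq0$.

We say that $u$ is \emph{$(D,C)$-slow} if
\begin{equation}
\langle\caD u\rangle_\varphi\leq D\|\varphi\|^2+C\,\caE(\varphi)\qquad\text{for all }\varphi\in\ell^2(\Omega).
\end{equation}
We say that a set $U\subset\Omega$ is \emph{$\eta$-gapped} if $\caE(\varphi)\geq\eta\|\varphi\|^2$ for all $\varphi$ supported in $U$. The IMS localisation formula takes the following form.

\begin{lemma}\hfill
\label{lem IMS}
\begin{itemize}
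\item[(a)] For all $\varphi$ and all real functions $\theta$, we have $\caE(\varphi\cos\theta)\leq\caE(\varphi)+\frac12\langle\caD\theta\rangle_\varphi$.
\item[(b)] If $\psi$ is a ground state and $u$ is a real function, then $\caE(u\psi)\leq\frac12\langle\caD u\rangle_\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
The diagonal terms cancel in the identity
\begin{multline}
\caE(\varphi\cos\theta)+\caE(\varphi\sin\theta)-\caE(\varphi)\\
=\sum_{\sigma,\sigma'}\overline{\varphi(\sigma)}\,V(\sigma,\sigma')\,\varphi(\sigma')\bigl[\cos\bigl(\theta(\sigma)-\theta(\sigma')\bigr)-1\bigr].
\end{multline}
We bound the right side using $1-\cos a\leq\frac12a^2$, the inequality $2|\varphi(\sigma)\varphi(\sigma')|\leq|\varphi(\sigma)|^2+|\varphi(\sigma')|^2$, and the symmetry of $|V(\sigma,\sigma')|$. Since $\caE(\varphi\sin\theta)\geq0$, this gives (a). For (b), the equation $(H-E_0)\psi=0$ implies that
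\begin{equation}
\caE(u\psi)=-\tfrac12\sum_{\sigma,\sigma'}\overline{\psi(\sigma)}\,V(\sigma,\sigma')\,\psi(\sigma')\bigl(u(\sigma)-u(\sigma')\bigr)^2,
\end{equation}
and we conclude in the same way.
\end{proof}

If a slow function has nearly the same expectation in all low-energy states, then one of its two extreme values is very unlikely.

\begin{lemma}
\label{lem align}
Let $F:\Omega\to[-1,1]$ be $(D,C)$-slow, and assume that $|\langle F\rangle_\varphi-\langle F\rangle_{\varphi'}|<\frac12$ for all $\varphi,\varphi'\in\caS(\eta)$. Then there is $s\in\{-1,+1\}$ such that, for all unit vectors $\varphi$,
\[
P_\varphi(F=-s)\leq\frac{3D+(1+3C)\,\caE(\varphi)}\eta.
\]
\end{lemma}

\begin{proof}
The sets $\{F\geq\frac14\}$ and $\{F\leq-\frac14\}$ cannot both support a vector of $\caS(\eta)$. We can thus choose $s$ so that $\{sF\leq-\frac14\}$ is $\eta$-gapped. Let $\theta=\min\{\frac{2\pi}3(1+sF),\frac\pi2\}$. Then $\cos\theta$ vanishes outside this set, and it equals 1 when $F=-s$. By Lemma \ref{lem IMS} (a),
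\begin{equation}
\eta\,P_\varphi(F=-s)\leq\caE(\varphi\cos\theta)\leq\caE(\varphi)+\tfrac{2\pi^2}9\langle\caD F\rangle_\varphi.
\end{equation}
The claim follows since $\frac{2\pi^2}9<3$.
\end{proof}

We turn to the tunnelling bound. It reduces the constant $D$ by an exponential factor, while the constant $C$ suffers only a moderate loss.

\begin{lemma}
\label{lem tunnel}
Let $M:\Omega\to[-1,1]$ be $(D,C)$-slow, and assume that $\{|M|<1\}$ is $\eta$-gapped. Let $\kappa>0$ and $p\in\bbN$ be such that
\[
C+\frac D\eta\leq\kappa\leq\frac1{100p^2},\qquad\text{and}\qquad|M(\sigma)-M(\sigma')|\leq\frac1{6p}\quad\text{if }V(\sigma,\sigma')\neq0.
\]
Then $f=\max\{-1,\min\{2M,1\}\}$ is $(2^{2-p}D,8\kappa)$-slow. Further, for all unit vectors $\varphi$,
\[
P_\varphi(|f|<1)\leq2^{-p}+\frac{2\,\caE(\varphi)}\eta.
\]
\end{lemma}

\begin{proof}
Let $h=\frac1{6p}$ and $r_i=1-2ih$ for $0\leq i\leq p$, so that $r_0=1$ and $r_p=\frac23$. Let $\theta_i$ be the function of $|M|$ that equals 0 for $|M|\leq r_i$, equals $\frac\pi2$ for $|M|\geq r_i+h$, and is linear in between. Its slope is $3\pi p\leq10p$. Given a unit vector $\varphi$, we set
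\begin{equation}
\varphi_i=\varphi\cos\theta_i,\qquad X_i=\langle\caD M\rangle_{\varphi_i}.
\end{equation}
We have $\varphi_0=\varphi$, and therefore $X_0\leq D+\kappa\,\caE(\varphi)$.

Let $1\leq i\leq p$. Since the jumps of $M$ are at most $h$, the function $\caD\theta_i$ vanishes unless $|M|\leq r_i+2h=r_{i-1}$. On this set $\varphi_{i-1}$ coincides with $\varphi$. Lemma \ref{lem IMS} (a) gives
\begin{equation}
\caE(\varphi_i)\leq\caE(\varphi)+50p^2X_{i-1}\leq\caE(\varphi)+\frac{X_{i-1}}{2\kappa}.
\end{equation}
On the other hand, $\varphi_i$ is supported in the gapped set $\{|M|<1\}$, so that
\begin{equation}
X_i\leq D\|\varphi_i\|^2+C\,\caE(\varphi_i)\leq\kappa\,\caE(\varphi_i).
\end{equation}
By induction on $i$, these two inequalities yield
\begin{equation}
\label{iteration}
X_i\leq\kappa\,\caE(\varphi_i)\leq2^{-i}D+2\kappa\,\caE(\varphi),\qquad1\leq i\leq p.
\end{equation}

The function $\caD f$ is at most $4\,\caD M$, and it vanishes unless $|M|\leq\frac12+h\leq r_p$. Hence $\langle\caD f\rangle_\varphi\leq4X_p$, which is the first claim. Finally, $P_\varphi(|f|<1)\leq\|\varphi_p\|^2\leq\caE(\varphi_p)/\eta$. The second claim then follows from \eqref{iteration} and $D\leq\kappa\eta$.
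\end{proof}

We now define the scales. Let $\varepsilon=\frac18(d-2\gamma)$, so that $c=\frac\varepsilon{16d}$, and fix an integer $b$ with $b^\varepsilon\geq16m$. We set
\begin{equation}
R_k=\bigl\lceil\Gamma^{-1/(8d)}\bigr\rceil\,b^k,\qquad n=R_1^d,\qquad p_k=\bigl\lceil R_k^{\gamma+2\varepsilon}\bigr\rceil.
\end{equation}
The energy scales are
\begin{equation}
\eta_0=0,\qquad\eta_1=\Gamma^{1/2},\qquad\eta_k=\exp\bigl(-R_k^{\gamma+\varepsilon}\bigr)\quad\text{for }k\geq2.
\end{equation}
Observe that $d-2\varepsilon=2\gamma+6\varepsilon$ and that $n^2\eta_1=O(\Gamma^{1/4})$. If $\Gamma_0$ is small enough, we therefore have for all $k\geq1$
\begin{equation}
\label{scales}
\eta_{k+1}\leq\eta_k^2,\qquad2^{-p_k}\leq\eta_{k+1}^2,\qquad100p_k^2\leq R_k^{d-2\varepsilon},\qquad228\,mn^2\eta_1\leq\Gamma^c.
\end{equation}
The accumulated error after $k$ steps will be
\begin{equation}
\label{errors}
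a_k=\sum_{j=1}^k\bigl(53n^2\eta_{j-1}+61n\eta_j\bigr)\leq228\,n^2\eta_1\leq\Gamma^c\leq\tfrac1{40}.
\end{equation}

Let $N\geq1$ be such that $R_{N-1}\leq L<R_N$. For $1\leq k\leq N$ we cut $\{1,\dots,L\}$ at the points $\lfloor jL/b^{N-k}\rfloor$, $j\in\bbN$. The products of the resulting intervals are the \emph{boxes of level $k$}, and their sides have lengths between $R_{k-1}$ and $R_k$. The boxes of level 0 are the single sites. These partitions are nested, and $\Lambda$ is the only box of level $N$. A box of level $k\geq1$ contains at most $n$ boxes of level $k-1$, which we call its children.

The \emph{tested pairs} of a box of level 1 are its pairs of nearest neighbours. For a box of level $k\geq2$ they are all its pairs of distinct sites. A box of level $k\geq1$ is \emph{good} if all its tested pairs are $\eta_k$-rigid.

Each box $B$ has a \emph{core} $A(B)\subset B$, which is defined recursively. At level 0 we let $A(B)=B$. At level $k\geq1$, the core is the union of the cores of the children, provided that $B$ is good and that this union has at least $R_k^{d-\varepsilon}$ sites. Otherwise the core is empty. Since $(16m)^k\leq R_k^\varepsilon$, a nonempty core of level $k\geq1$ satisfies
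\begin{equation}
\label{large core}
\frac{(16m)^k}{|A(B)|}\leq R_k^{2\varepsilon-d}\leq\frac1{100p_k^2}.
\end{equation}

\begin{lemma}
\label{lem core}
If $\Gamma_0$ is small enough, then $\bbE|A(\Lambda)|\geq(1-\Gamma^c)|\Lambda|$.
\end{lemma}

\begin{proof}
Let $q_k$ be the largest probability that a box of level $k$ is not good. By Lemma \ref{lem Wegner} we have $q_1\leq256Kdn\eta_1=O(\Gamma^{3/8})$. For $k\geq2$ we use $\Gamma^{-c}\leq R_k^{\varepsilon/2}$ and find
\begin{equation}
q_k\leq256KR_k^{2d}\exp\bigl(d^\gamma R_k^{\gamma+\varepsilon/2}-R_k^{\gamma+\varepsilon}\bigr)\leq R_k^{-\varepsilon}.
\end{equation}
A site outside $A(\Lambda)$ is discarded at some level $k$, either because its box $B$ is not good or because of the size condition. The size condition discards fewer than $R_k^{d-\varepsilon}\leq b^dR_k^{-\varepsilon}|B|$ sites of $B$. Since $\sum_{k\geq1}R_k^{-\varepsilon}\leq R_0^{-\varepsilon}\leq\Gamma^{2c}$, we get
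\begin{equation}
\frac{\bbE|\Lambda\setminus A(\Lambda)|}{|\Lambda|}\leq\sum_{k=1}^N\bigl(q_k+b^dR_k^{-\varepsilon}\bigr)\leq O(\Gamma^{3/8})+(b^d+1)\,\Gamma^{2c}.
\end{equation}
This is less than $\Gamma^c$ for small $\Gamma$.
\end{proof}

\begin{proposition}
\label{prop induction}
Let $B$ be a box of level $k\geq0$ whose core $A=A(B)$ is not empty. There exist signs $(s_x)_{x\in A}$ and an odd function $f:\Omega\to[-1,1]$, depending only on the spins in $A$, such that:
\begin{itemize}
\item[(a)] Flipping one spin changes $f$ by at most $2^{k+1}/|A|$.
\item[(b)] $f$ is $\bigl(4\eta_{k+1}^2/|A|,\,(16m)^k/|A|\bigr)$-slow.
\item[(c)] For all $\varphi\in\caS(\eta_{k+1})$ and all $x\in A$,
\[
P_\varphi(|f|<1)\leq53n\eta_k,\qquad P_\varphi(s_x\sigma_x\neq f)\leq a_k.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $k=0$ and $B=\{x\}$ we take $f=\sigma_x$ and $s_x=1$. Property (b) holds since $\caD\sigma_x\leq4\Gamma=4\eta_1^2$, and the other two are clear.

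Let $k\geq1$ and assume the claim at level $k-1$. Let $A_1,\dots,A_r$ be the nonempty cores of the children of $B$; they form a partition of $A$, and $r\leq n$. We denote the corresponding functions by $f_1,\dots,f_r$ and the corresponding signs by $s'_x$. We join distinct indices $i,j$ by a link if $B$ has a tested pair $\{x,y\}$ with $x\in A_i$ and $y\in A_j$. The resulting graph is connected: it is the nearest-neighbour graph of $B$ if $k=1$, and it is complete if $k\geq2$.

\smallskip
\emph{Step 1: The children are aligned.} Consider a link $\{i,j\}$ with tested pair $\{x,y\}$, and let $F=f_if_j$. We have $(16m)^{k-1}\leq|A_i|$, trivially if $k=1$ and by \eqref{large core} otherwise, and likewise for $A_j$. It follows from \eqref{rules} that $F$ is $(16\eta_k^2,4)$-slow. For $\varphi\in\caS(\eta_k)$, property (c) at level $k-1$ gives
\begin{equation}
\bigl|\langle F\rangle_\varphi-s'_xs'_y\langle\sigma_x\sigma_y\rangle_\varphi\bigr|\leq4a_{k-1}.
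\end{equation}
The pair $\{x,y\}$ is $\eta_k$-rigid because $B$ is good. Hence $\langle F\rangle_\varphi$ varies by at most $\frac14+8a_{k-1}<\frac12$ over $\caS(\eta_k)$. Lemma \ref{lem align} provides a sign $s_{ij}$ such that, for all unit vectors $\varphi$,
\begin{equation}
P_\varphi(f_if_j=-s_{ij})\leq48\eta_k+\frac{13\,\caE(\varphi)}{\eta_k}.
\end{equation}
We choose a spanning tree of the graph, and signs $t_1,\dots,t_r$ such that $t_it_j=s_{ij}$ on the links of the tree. Let $G$ be the set of configurations where the numbers $t_1f_1,\dots,t_rf_r$ are all equal to $1$ or all equal to $-1$. Outside $G$, either $|f_i|<1$ for some $i$, or $f_if_j=-s_{ij}$ for some link of the tree. Therefore
\begin{equation}
\label{aligned}
P_\varphi(\Omega\setminus G)\leq n\Bigl(53n\eta_{k-1}+48\eta_k+\frac{13\,\caE(\varphi)}{\eta_k}\Bigr)\qquad\text{for all }\varphi\in\caS(\eta_k).
\end{equation}

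\smallskip
\emph{Step 2: Their union tunnels slowly.} We define
\begin{equation}
M=\sum_{i=1}^r\frac{|A_i|}{|A|}\,t_if_i,\qquad\eta=\frac{\eta_k}{26n}.
\end{equation}
For $\varphi\in\caS(\eta)$ the right side of \eqref{aligned} is at most $a_k+\frac12<1$, so $\varphi$ cannot be supported outside $G$. As $|M|=1$ on $G$, the set $\{|M|<1\}$ is $\eta$-gapped.

By \eqref{rules}, property (b) at level $k-1$, and the identity $\sum_i|A_i|=|A|$, the function $M$ is $(D,C)$-slow with
\begin{equation}
D=\frac{4m\eta_k^2}{|A|},\qquad C=\frac{m(16m)^{k-1}}{|A|}.
\end{equation}
From \eqref{scales} we get $D/\eta=104\,mn\eta_k/|A|\leq C$. We set
\begin{equation}
\kappa=2C=\frac{(16m)^k}{8|A|},
\end{equation}
and we note that $\kappa\leq1/(100p_k^2)$ by \eqref{large core}. Flipping one spin changes $M$ by at most $2^k/|A|$. Flipping up to $m$ spins thus changes it by at most $m2^k/|A|\leq1/(6p_k)$, again by \eqref{large core}.

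We can now apply Lemma \ref{lem tunnel} with $p=p_k$. The resulting function $f$ is odd, it depends only on the spins in $A$, and it satisfies (a). Property (b) holds because $8\kappa=(16m)^k/|A|$ and, by \eqref{scales},
\begin{equation}
2^{2-p_k}D\leq\frac{4\eta_{k+1}^2}{|A|}\cdot4m\eta_k^2\leq\frac{4\eta_{k+1}^2}{|A|}.
\end{equation}

\smallskip
\emph{Step 3: The spins follow $f$.} Let $\varphi\in\caS(\eta_{k+1})$, and recall that $\eta_{k+1}\leq\eta_k^2$. Lemma \ref{lem tunnel} gives
\begin{equation}
P_\varphi(|f|<1)\leq2^{-p_k}+52n\eta_k\leq53n\eta_k.
\end{equation}
For $x\in A_i$ we set $s_x=t_is'_x$. On $G$ we have $f=M=t_if_i$. Using \eqref{aligned} we obtain
\begin{equation}
\begin{split}
P_\varphi(s_x\sigma_x\neq f)&\leq P_\varphi(s'_x\sigma_x\neq f_i)+P_\varphi(\Omega\setminus G)\\
&\leq a_{k-1}+53n^2\eta_{k-1}+61n\eta_k=a_k.
\end{split}
\end{equation}
This proves (c).
\end{proof}

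\begin{proof}[Proof of Theorem \ref{thm main}]
We take $A=A(\Lambda)$, whose expected size is bounded in Lemma \ref{lem core}. If $A$ is empty we let $f=0$. Otherwise we take $f$ and $(s_x)$ from Proposition \ref{prop induction} at level $N$.

We have $L<R_{N+1}\leq b^2L$ and $\gamma+\varepsilon<d/2$. Since $L\geq1/\Gamma$, it follows for small $\Gamma_0$ that
\begin{equation}
\exp(-L^{d/2})\leq\eta_{N+1},\qquad2\eta_{N+1}^2\leq\exp(-L^\gamma).
\end{equation}
Claim (a) is then a consequence of Proposition \ref{prop induction} (c) and \eqref{errors}. For (b), Lemma \ref{lem IMS} (b) and Proposition \ref{prop induction} (b) give $\caE(f\psi)\leq\frac12\langle\caD f\rangle_\psi\leq2\eta_{N+1}^2$.
\end{proof}

The couplings beyond nearest neighbours serve a single purpose, namely to link the cores in Step 1 when $k\geq2$. These cores occupy most of the volume, but we cannot show that they touch. The restriction on $\gamma$ comes from comparing the energy scale $\exp(-R^\gamma)$ of a link at distance $R$ with our tunnelling bound, which is at best $\exp(-R^{d/2})$.

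\section{Ground states in infinite volume}
\label{sec infinite}

We apply Theorem \ref{thm main} to the transverse-field model on $\bbZ^d$. We assume that the couplings satisfy (B), that their law is translation-invariant, and that $\sum_y\bbE|J_{0y}|<\infty$. We write $H_\Lambda$ for the hamiltonian in a box $\Lambda$.

Almost surely, for every local observable $O$, the commutator $[H_\Lambda,O]$ converges in norm as $\Lambda$ exhausts $\bbZ^d$. We denote the limit by $[H,O]$. A state $\omega$ on the quasi-local algebra is a \emph{ground state} if $\omega(O^*[H,O])\geq0$ for all local $O$, see \cite{BR}. The global spin flip maps ground states to ground states.

\begin{theorem}
Let $0<\Gamma<\Gamma_0$. Almost surely there exist a ground state $\omega$ and a site $x$ such that $|\omega(\sigma_x)|\geq1-2\Gamma^c$. In particular the spin-flip symmetry is broken, and there are at least two ground states.
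\end{theorem}

\begin{proof}
For large $L$, more than half of the sites of $\{1,\dots,L\}^d$ are at distance at least $\sqrt L$ from the boundary. One of them belongs to $A$ with probability at least $1-2\Gamma^c$. We translate the box so that this site is the origin. This gives nonrandom boxes $\Lambda_L$ that eventually contain every finite set, together with sets $A_L$, functions $f_L$, and ground states $\psi_L$.

By Fatou's lemma, with probability at least $1-2\Gamma^c$ we have $0\in A_L$ for infinitely many $L$. For these $L$ we let $\varphi_L$ be the normalisation of $(1+f_L)\psi_L$. Since $f_L$ is odd and $\psi_L$ is even, the vector $(1+f_L)\psi_L$ has squared norm $1+\langle f_L^2\rangle_{\psi_L}\in[1,2]$. Theorem \ref{thm main} then gives
\begin{equation}
\caE(\varphi_L)\leq\e{-L^\gamma},\qquad|\langle\sigma_0\rangle_{\varphi_L}|=\frac{2\,|\langle\sigma_0f_L\rangle_{\psi_L}|}{1+\langle f_L^2\rangle_{\psi_L}}\geq1-2\Gamma^c.
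\end{equation}
Let $\omega$ be a weak-$*$ limit point of the states defined by the vectors $\varphi_L$. For local $O$ and large $L$ we have
\begin{equation}
\label{passive}
\langle\varphi_L,O^*[H_{\Lambda_L},O]\varphi_L\rangle=\caE(O\varphi_L)-\langle O^*O\varphi_L,(H_{\Lambda_L}-E_0)\varphi_L\rangle.
\end{equation}
The first term on the right is nonnegative. For the second term we use
\begin{equation}
\|(H_{\Lambda_L}-E_0)\varphi_L\|^2\leq2\|H_{\Lambda_L}\|\,\e{-L^\gamma}.
\end{equation}
Since $\bbE\|H_{\Lambda_L}\|=O(L^d)$, the right side is almost surely summable in $L$, so it tends to zero. Taking the limit in \eqref{passive} shows that $\omega$ is a ground state, and $|\omega(\sigma_0)|\geq1-2\Gamma^c$.

We have found an event of positive probability on which the claim holds with $x=0$. The law of the couplings is ergodic under translations, so almost surely some translate of this event occurs.
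\end{proof}

\renewcommand{\refname}{\small References}
\end{document}
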